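\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,mathrsfs}

\title{Wilson coefficients beyond the DVV operator in 2D SYM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Two-dimensional maximally supersymmetric Yang--Mills theory is believed to flow to an orbifold CFT, which for $U(N)$ is the symmetric product of matrix string theory. The coefficient $\lambda$ of the leading irrelevant deformation, the Dijkgraaf--Verlinde--Verlinde (DVV) operator of dimension three, was recently computed for $U(N)$ without flux. We show that the DVV coefficients determine every Wilson coefficient of dimension less than eight, for any gauge group. For $U(N)$ they determine every coefficient of dimension less than $8+\ell$ in a sector whose twist requires $\ell$ transpositions. This covers the whole tower of higher-twist contact terms. We assume only the orbifold description and decoupling at large separation. We give the action in closed form through order $1/g_{\rm YM}^2$, and show that the six-derivative terms involve at most three eigenvalues for every $N$. We also compute the DVV coefficient for each root $\alpha$ of any gauge group, $\lambda_\alpha^2=64\pi^3/|\alpha|^2$, and for $U(N)$ with $k$ units of electric flux, $\lambda^2=32\pi^3\,(N/\gcd(N,k))^3$.}

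\begin{document}
\maketitle
\flushbottom

\section{Introduction}

In matrix string theory \cite{Motl,BanksSeiberg,DVV}, weakly coupled type-IIA strings arise from the IR limit of two-dimensional $\mathcal N=(8,8)$ $U(N)$ Yang--Mills theory. The fixed point is the orbifold $(\mathbb R^8)^N/S_N$, and the approach to it is described by an infinite series of irrelevant operators. The first is the DVV twist field \cite{DVV}, which has dimension three and joins and splits strings. The Wilson coefficients of this series are generated at strong coupling, so there is no general method for computing them.

Bajaj \cite{Bajaj} recently obtained the first coefficient, $\lambda^2=32\pi^3$. He argued that the $v^4/r^6$ interaction is one-loop exact and matched it to the orbifold four-graviton amplitude of \cite{AF}. He left open the higher coefficients, the sign of $\lambda$, and the sectors with electric flux.

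Less is known about the higher terms. Dijkgraaf and Motl \cite{DM} identified an operator of dimension $m+1$ in each $m$-cycle sector as a light-cone contact term that survives at large $N$, and asked how far symmetry constrains the action. The supersymmetry algebra was checked at first order in \cite{Moriyama}.\footnote{According to \cite{Bajaj}, further deformations are also constrained in the work \cite{revisited}. We have not seen that work, and there may be some overlap with section \ref{nonrenorm}.} In matrix quantum mechanics there are non-renormalization theorems at four and six derivatives for $SU(2)$ \cite{PSS}. The six-derivative argument was extended to $SU(3)$ in \cite{SS}, where the case $N>3$ was left unresolved.

We obtain four results. Throughout, $g\equiv g_{\rm YM}$, and $\ell(w)$ is the rank of $1-w$ for an element $w$ of the Weyl group. For a permutation, $\ell(w)$ is the least number of transpositions with product $w$.
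\begin{enumerate}
\item For any gauge group, the DVV coefficients determine all Wilson coefficients of dimension $\Delta<8$. For $U(N)$, in any flux sector, they determine all coefficients in the sector $w$ with
\begin{equation}
\Delta<8+\ell(w).
\label{bound}
\end{equation}
In particular, none of the contact terms of \cite{DM} has a free coefficient. New supersymmetric operators do appear at the bound for $\ell=0$ and $\ell=1$.
\item The action through order $1/g^2$ is given explicitly by \eqref{L1} and \eqref{L2}. The dimension-four $\mathbb Z_3$ twist operators have no logarithmic running, and their coefficients vanish with a hard-sphere cutoff.
\item For $U(N)$ without flux, the six-derivative terms on the Coulomb branch are sums of two- and three-body terms that do not depend on $N$.
\item The DVV coefficients are given by \eqref{lambdaG} for every gauge group and by \eqref{lambdaflux} for every flux sector of $U(N)$. Their signs are conventions.
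\end{enumerate}
These are statements in effective field theory, and they rest on two physical assumptions spelled out in section \ref{assume}. We use neither the large-$N$ limit nor the duality with string theory.

Instead of constraining the Coulomb-branch action term by term, we classify the supersymmetric operators of the fixed point. No linear $\mathcal N=8$ superconformal algebra is available for this purpose \cite{Seiberg}. There is, however, an $\mathcal N=2$ algebra for every nilpotent supercharge, and the chiral primaries of these algebras contain enough information. We extract it with the Bernstein--Gelfand--Gelfand construction \cite{BGG}. Related pure-spinor methods were used for deformations of classical SYM in \cite{MS,CLWY}, and for one-dimensional supermultiplets in \cite{ENSW}.

Section \ref{MST} describes the fixed point and our assumptions. Section \ref{nonrenorm} proves the non-renormalization theorem. Section \ref{oneloop} contains the gauge-theory computation, and section \ref{orb} constructs the second-order action and matches the two. The chiral classification is derived in appendix \ref{chiral} and tested on two operator products in appendix \ref{checks}.

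\section{Matrix String Theory}\label{MST}

Consider $\mathcal N=(8,8)$ SYM with a compact gauge group, Cartan subalgebra $\mathfrak h$ and Weyl group $W$. The scalar kinetic term is $\frac1{2g^2}(D_\mu X^i,D_\mu X^i)$, where $(\,,)$ is an invariant inner product. For $U(N)$ we take the trace, so that the roots have $|\alpha|^2=2$. On the Cartan subalgebra we set
\begin{equation}
X^i=\frac{g}{\sqrt{2\pi}}\,x^i,\qquad S_{\rm orb}=\frac1{4\pi}\int d\tau d\sigma\,(\partial_\mu x^i,\partial_\mu x^i)+\text{fermions}.
\label{Xx}
\end{equation}
The expected IR fixed point is the orbifold $(\mathbb R^8\otimes\mathfrak h)/W$ of this free theory \cite{DVV,Seiberg}. For $U(N)$ with $k$ units of electric flux it is instead $(\mathbb R^8)^d/S_d$, with $d=\gcd(N,k)$ \cite{Witten,Kologlu,flux}.

We use $z=\tau+i\sigma$ and $d^2z=2d\tau d\sigma$. The operator $e^{ip\cdot x}$ has weights $h=\bar h=p^2/4$. The left-moving fermions $\theta^a$ are in the $8_s$ of $\mathrm{Spin}(8)$. The supercurrents $G^{\dot a}\propto\gamma^i_{a\dot a}(\theta^a,\partial x^i)$ act on local operators through
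\begin{equation}
Q^{\dot a}=G^{\dot a}_{-1/2},\qquad \{Q^{\dot a},Q^{\dot b}\}=2\delta^{\dot a\dot b}L_{-1}.
\label{algebra}
\end{equation}
Tildes denote right-movers, and $\simeq$ means equality up to total derivatives. We call an operator \emph{invariant} if $Q\mathcal O\simeq\widetilde Q\mathcal O\simeq0$ for all sixteen supercharges.

\subsection{Twisted sectors}

For $w\in W$, write $\mathfrak h=\mathfrak h_\parallel\oplus\mathfrak h_\perp$, where $\mathfrak h_\parallel$ is the fixed subspace. Then $\ell(w)=\dim\mathfrak h_\perp$. The identity $1-w_1w_2=(1-w_1)+w_1(1-w_2)$ gives
\begin{equation}
\ell(w_1w_2)\le\ell(w_1)+\ell(w_2).
\label{subadd}
\end{equation}
Only $x_\parallel$ has zero modes, so an operator in the sector $w$ has the form
\begin{equation}
\mathcal O=\sum_A f_A(x_\parallel)\,\mathcal O_A ,
\label{form}
\end{equation}
where $\mathcal O_A$ runs over oscillator states and normal ordering is understood. At fixed momentum $p$ conjugate to $x_\parallel$, these operators form a product $M_{w,p}\otimes\widetilde M_{w,p}$ of chiral Fock spaces. The orbifold projection only removes operators, so we may ignore it when showing that an operator does not exist.

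Let the eigenvalues of $w$ be $e^{2\pi i\nu_j}$ with $|\nu_j|\le\frac12$. Each contributes $2|\nu_j|(1-|\nu_j|)$ to the ground-state weight through the bosons, and $2\nu_j^2$ through the fermions. The lowest weight in $M_{w,p}$ is therefore $h_w+p^2/4$, with $h_w=2\sum_j|\nu_j|$. An $m$-cycle has $\ell=m-1$, while $2h_w$ equals $m$ for even $m$ and $m-1/m$ for odd $m$. Hence
\begin{equation}
2h_w\ge\ell(w)\qquad\text{for }w\in S_N .
\label{hw}
\end{equation}

The elements with $\ell=1$ are the reflections $s_\alpha$, which reverse the sign of the multiplet containing $x_\alpha=(\alpha,x)/|\alpha|$. Let $\sigma_\alpha$ and $\tau^i_\alpha$ be the twist field and excited twist field of its bosons, and let $\Sigma_\alpha^i,\Sigma_\alpha^{\dot a}$ be the spin fields of its fermions. The DVV operator is \cite{DVV}
\begin{equation}
\Sigma_\alpha=V_\alpha\widetilde V_\alpha,\qquad V_\alpha=\tfrac1{\sqrt8}\,\tau^i_\alpha\Sigma^i_\alpha,\qquad Q^{\dot a}V_\alpha=\partial\phi_\alpha^{\dot a},\qquad \phi_\alpha^{\dot a}\propto\sigma_\alpha\Sigma_\alpha^{\dot a}.
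\label{DVVop}
\end{equation}
Since the target is non-compact, a normalization of $\Sigma_\alpha$ has meaning only together with a measure for the zero mode. We take $\Sigma_\alpha$ Hermitian and require, in the theory of the single multiplet $x_\alpha$,
\begin{equation}
\langle\Sigma_\alpha(z)\Sigma_\alpha(0)\rangle=|z|^{-6},\qquad\langle e^{ip\cdot x_\alpha}\rangle=(2\pi)^8\delta^8(p).
\label{norm}
\end{equation}

\subsection{The effective action}\label{assume}

Our two assumptions are the following.

\paragraph{(A1) Orbifold description.} At low energies the gauge theory is described by supersymmetric conformal perturbation theory around the orbifold,
\begin{equation}
\Delta S=\int d^2z\,\mathcal L,\qquad\mathcal L=\sum_{n\ge1}\sum_{w\in W}\mathcal L_{n,w}.
\end{equation}
Here $\mathcal L_{n,w}$ is a Lorentz scalar in the sector $w$. It scales as $g^{-n}$, up to logarithms, at fixed short-distance cutoff $\epsilon$. The spectrum is continuous, so $n$ is allowed to vary continuously. We remove total derivatives by taking $\mathcal L$ to be quasi-primary.

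\paragraph{(A2) Decoupling.} The functions $f_A$ in $\mathcal L$ are bounded, and tend to constants $f_A^\infty$ as $x_\parallel\to\infty$ along almost every ray. The constant vanishes if $\mathcal O_A$ contains an oscillator from $\mathfrak h_\parallel$.

\medskip
Assumption (A1) is the framework of \cite{DVV,DM,Bajaj}. Assumption (A2) expresses the Higgs mechanism. A large generic $x_\parallel$ makes all fields charged under $\mathfrak h_\parallel$ heavy, and the multiplets along $\mathfrak h_\parallel$ become free. For $w=1$ only a vacuum energy can survive in this limit, and we drop it.

Cutoff independence and supersymmetry give equations of the form
\begin{equation}
\epsilon\,\partial_\epsilon\mathcal L_{n,w}\simeq R_{n,w},\qquad Q\mathcal L_{n,w}\simeq S_{n,w},\qquad\widetilde Q\mathcal L_{n,w}\simeq\widetilde S_{n,w}.
\label{ward}
\end{equation}
The sources arise when two or more insertions meet at the cutoff distance. They are multilinear in terms $\mathcal L_{n_i,w_i}$, or in the accompanying corrections to the supercurrents,\footnote{These corrections are fixed by the action up to improvement terms. An ambiguity at order $n$ would be a conserved current of the fixed point with spin $3/2$ and dimension $3/2+n$, and such a current is trivial.} with
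\begin{equation}
n=\sum_in_i,\qquad w=\prod_iw_i .
\label{selection}
\end{equation}
Individual Wilson coefficients depend on the regulator. When we say that a coefficient is determined, we mean that it is unique once a regulator is chosen.

\section{Non-renormalization theorem}\label{nonrenorm}

In this section we show that \eqref{ward} leaves no freedom beyond the DVV coefficients in the range stated in the introduction. We first solve the homogeneous equations for one chirality, then include the zero modes, and finally restore the sources.

\subsection{Chiral invariants}

Let $M$ be a chiral Fock space with lowest weight $h_0$. Let $I_h$ be the space of classes of weight $h$ in $M/L_{-1}M$ that are annihilated by all eight $Q^{\dot a}$. In appendix \ref{chiral} we prove the following for $h<h_0+4$.
\begin{itemize}
\item[(i)] If $M=M_{w,p}$ with real $p\neq0$, then $I_h=0$.
\item[(ii)] If $M$ is the Fock space of the $\mathfrak h_\perp$ oscillators alone and $\ell\ge1$, then $I_h=0$ unless
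\begin{equation}
(\ell,h)=(1,\tfrac32)\qquad\text{or}\qquad h=\ell+\tfrac72 .
\label{list}
\end{equation}
For $\ell=1$, both $I_{3/2}$ and $I_{9/2}$ are one-dimensional.
\end{itemize}
By \eqref{DVVop}, $I_{3/2}$ is spanned by $V_\alpha$. Operators modulo total derivatives form the product of the two chiral quotients, and $Q$ and $\widetilde Q$ act on different factors. The invariant scalars of dimension $2h$ are therefore $I_h\otimes\widetilde I_h$.

\subsection{Zero modes}\label{zeromodes}

Define
\begin{equation}
\Delta_*(1)=8,\qquad\Delta_*(w)=\min\{2h_w+8,\ 2\ell(w)+7\}\quad\text{for }w\neq1.
\end{equation}
Then $\Delta_*(w)\ge8$ for every Weyl group. For $S_N$, \eqref{hw} gives $\Delta_*(w)\ge8+\ell(w)$.

Let $\mathcal O$ be a scalar quasi-primary in the sector $w$ that obeys (A2). Suppose that its components of dimension less than some $\Delta_0\le\Delta_*(w)$ are invariant. We claim that \emph{these components vanish, except for a multiple of $\Sigma_\alpha$ when $w=s_\alpha$.}

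Consider the terms of \eqref{form} in which $\mathcal O_A$ has a given dimension $\Delta_A<\Delta_0$. For $p\ne0$, the quasi-primaries at this level form a smooth vector bundle over momentum space. By (i), the action of the supercharges modulo total derivatives is injective on this bundle. The Fourier transform $\hat f_A$ therefore vanishes, as a distribution, on
\begin{equation*}
0<p^2<2(\Delta_0-\Delta_A).
\end{equation*}
A distribution supported at $p=0$ is the transform of a polynomial. Thus $f_A=P_A+r_A$, where $P_A$ is a polynomial and $r_A$ contributes only at dimensions $\ge\Delta_0$.

Now rescale $x_\parallel\to Rx_\parallel$ and let $R\to\infty$. Since $\hat r_A$ vanishes near the origin, $r_A(Rx_\parallel)\to0$ as a distribution. By (A2) and dominated convergence, $f_A(Rx_\parallel)\to f_A^\infty$. Hence $P_A(Rx_\parallel)\to f_A^\infty$, which forces $P_A=f^\infty_A$.

The components below $\Delta_0$ are thus built from the $\mathfrak h_\perp$ oscillators alone. For $w=1$ nothing is left. For $w\ne1$ these components are also invariant in the theory of the $\mathfrak h_\perp$ fields. To see this, keep only the terms without $\mathfrak h_\parallel$ oscillators in the invariance condition. The $\mathfrak h_\parallel$ parts of $L_{-1}$ and $\widetilde L_{-1}$ always create such an oscillator, so they drop out. Statement (ii) now proves the claim.

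The value of $\Delta_*$ cannot be raised for $\ell=0$ or $\ell=1$. In the untwisted sector, the operators $Q^8\widetilde Q^8f(x)$ are invariant for any rapidly decaying $f$, and their dimensions $8+p^2/2$ start at eight. They are not total derivatives, since at each $p\neq0$ they contain a product of sixteen independent undifferentiated fermions. In the sector $s_\alpha$, the space $I_{9/2}\otimes\widetilde I_{9/2}$ provides an invariant of dimension nine. It is a $\mathrm{Spin}(8)$ singlet. It also survives the orbifold projection, because in appendix \ref{chiral} it arises from the same chiral primary as $\Sigma_\alpha$.

\subsection{Higher orders}\label{induction}

A solution of \eqref{ward} without sources is independent of $\epsilon$. By dimensional analysis it has dimension $n+2$, and it is invariant. There are no sources for $n<2$, so section \ref{zeromodes} gives the complete action at these orders:
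\begin{equation}
\mathcal L_1=\frac1g\sum_{\alpha>0}\lambda_\alpha\Sigma_\alpha .
\label{L1}
\end{equation}

Take two solutions obeying (A2), with the same $\lambda_\alpha$, and suppose that they agree for $n<n_0$. Every $n_i$ in \eqref{selection} is at least one, so their sources agree for $n<n_0+1$. At these orders their difference solves the homogeneous equations. It vanishes whenever $n+2<\Delta_*(w)$. By induction in unit steps, the two solutions agree for all $n<6$. This proves the theorem for a general gauge group.

For $W=S_N$ we can go further. Assign to $\mathcal L_{n,w}$ the excess
\begin{equation*}
e=n-\ell(w).
\end{equation*}
By \eqref{subadd} and \eqref{selection}, the terms entering a source obey $\sum_ie_i\le e$. A source with $e<0$ thus needs a lower-order term with $e_i<0$, and there is no homogeneous solution with $e<0$. By induction, all terms have $e\ge0$.

It follows that a source of excess $e$ involves only terms with $e_i\le e$. The equations with $e<6$ therefore close among themselves. For these equations $n+2<8+\ell(w)\le\Delta_*(w)$, so the induction above applies to all of them. We conclude that
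\begin{equation}
\mathcal L_{n,w}\ \text{ is determined by }\lambda\text{ whenever }\ n<6+\ell(w),
\label{rigid}
\end{equation}
which is \eqref{bound}.

The $m$-cycle contact terms of dimension $m+1$ have $e=0$, so \eqref{rigid} covers them for every $m$. For $m\geq3$, no operator of this twist and dimension is invariant by itself. It can appear only with the coefficient that the sources require.

\subsection{Multi-body terms}

Consider $U(N)$ without flux, where $\lambda$ is independent of $N$ by \eqref{lambdaG} below. Choose a cutoff that acts only between operators sharing an eigenvalue. We claim that, in the range \eqref{rigid},
\begin{equation}
\mathcal L_{n,w}=\sum_{J\subset\{1,\dots,N\}}\mathcal C^J_{n,w},
\label{cluster}
\end{equation}
where $\mathcal C^J_{n,w}$ involves only the eigenvalues in $J$ and does not depend on $N$. Moreover, $\mathcal C^J_{n,w}$ vanishes unless $w$ is a product of $n$ transpositions of $J$ that together act transitively on $J$.

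This holds for $n<2$ by \eqref{L1}. Assume it for all terms entering the sources at order $n$. The sources then split into $N$-independent pieces, labeled by the set $J$ of eigenvalues involved. In each piece the colliding operators are linked by shared eigenvalues. Concatenating their factorizations gives a transitive factorization of $w$ into $n$ transpositions, so the piece vanishes if there is none.

Define $\mathcal C^J_{n,w}$ recursively as the $U(|J|)$ action minus the terms for all proper subsets of $J$. Then \eqref{cluster} holds by construction. The operator $\mathcal C^J_{n,w}$ obeys (A2) and solves \eqref{ward} with the source labeled by $J$. If that source vanishes, so does $\mathcal C^J_{n,w}$, by section \ref{zeromodes}. This proves the claim.

For $w=1$, a transitive factorization defines a connected $|J|$-sheeted cover of the sphere with $n$ simple branch points. The Riemann--Hurwitz formula requires $n$ to be even and
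\begin{equation}
n\ge2|J|-2 .
\end{equation}
The untwisted action is the part that remains at generic points of the Coulomb branch, and its four- and six-derivative terms arise at $n=2$ and $n=4$. The four-derivative terms are therefore two-body. The six-derivative terms are at most three-body, and for any $N$ they follow from those of $U(3)$.

\section{One-loop SYM}\label{oneloop}

It remains to find the $\lambda_\alpha$. As in \cite{Bajaj}, we use the long-distance $v^4$ interaction. We need only its leading power at large separation. Each additional loop costs $g^2/X^2\sim1/x^2$, up to logarithms, so this power comes from one loop. Changing the cutoff smears $x$ with a Gaussian and does not change the leading tail. Its coefficient is thus independent of $\epsilon$, and can be compared directly with the order $1/g^2$ of the IR expansion.

\subsection{General gauge group}

Take a Cartan background linear in $\tau$, and write $X_\alpha=(\alpha,X)$, with $|X_\alpha|^2=b^2+v^2\tau^2$ after a shift of $\tau$. The quadratic action splits into one massive multiplet for each positive root. With $\mathcal D_j=-\partial_\tau^2-\partial_\sigma^2+|X_\alpha|^2+jv$, each multiplet contributes \cite{DKPS,Bajaj}
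\begin{equation}
Z_\alpha=\frac{\det^4\mathcal D_1\,\det^4\mathcal D_{-1}}{\det^6\mathcal D_0\,\det\mathcal D_2\,\det\mathcal D_{-2}} .
\end{equation}
The $\tau$ dependence is that of a harmonic oscillator. Per unit length in $\sigma$, the proper-time representation gives
\begin{equation}
\log Z_\alpha=\int_0^\infty\frac{ds}s\,\frac{e^{-sb^2}}{\sqrt{4\pi s}}\,\frac{6+2\cosh2sv-8\cosh sv}{2\sinh sv}=\frac{3v^3}{16b^5}+O(v^5).
\end{equation}
The leading term equals $\int d\tau\,v^4/(2\pi|X_\alpha|^6)$. By \eqref{Xx}, $X_\alpha=g|\alpha|x_\alpha/\sqrt{2\pi}$, and so
\begin{equation}
-\Delta S_{\rm 1-loop}=\sum_{\alpha>0}\frac1{g^2|\alpha|^2}\int d\tau d\sigma\,\frac{\dot x_\alpha^4}{|x_\alpha|^6}.
\label{UV}
\end{equation}

\subsection{Flux sectors}

Consider $U(N)$ with flux $k$, and put $d=\gcd(N,k)>1$ and $q=N/d$. The flat directions are $X=\mathbf 1_q\otimes\mathrm{diag}(X_1,\dots,X_d)$. Each unbroken $SU(q)$ carries flux $k/d$ and is in a gapped supersymmetric vacuum \cite{Witten,Kologlu}.

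The computation changes in two ways. First, the kinetic term of $X_I$ is multiplied by $q$. For the root $\alpha$ of $S_d$ that labels the pair $(I,J)$, we then have $X_I-X_J=g\,x_\alpha/\sqrt{\pi q}$. Second, there are $q^2$ massive multiplets between two blocks.

The strong dynamics inside the blocks does not affect the leading term. At order $|X_I-X_J|^{-6}$ the interaction is the one-loop four-derivative operator, inserted once and evaluated in the product of the $SU(q)$ vacua. Its terms with four abelian velocities contain no $SU(q)$ fields. Further $SU(q)$ fields, or further insertions, cost more powers of the separation. Hence
\begin{equation}
-\Delta S_{\rm 1-loop}=\sum_{I<J}\frac{q^2}{2\pi}\int d\tau d\sigma\,\frac{|\dot X_I-\dot X_J|^4}{|X_I-X_J|^6}=\sum_{\alpha>0}\frac{q^3}{2g^2}\int d\tau d\sigma\,\frac{\dot x_\alpha^4}{|x_\alpha|^6}.
\label{UVflux}
\end{equation}

\section{Orbifold description}\label{orb}

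We now solve \eqref{ward} at second order. By section \ref{induction}, any solution obeying (A2) is the one realized by the gauge theory.

\subsection{The action at second order}\label{second}

Keep the insertions a distance $\epsilon$ apart. The term of order $1/g^2$ in $e^{-\Delta S}$ is the integral over the position of
\begin{equation}
\frac12\int_{|z|>\epsilon}d^2z\,\mathcal L_1(z)\mathcal L_1(0)-\mathcal L_2(0).
\label{pair}
\end{equation}
Write the operator product as
\begin{equation}
\mathcal L_1(z)\mathcal L_1(0)=\sum_{h,\bar h}z^{h-3}\bar z^{\bar h-3}A_{h,\bar h}.
\end{equation}
There are two kinds of terms.
\begin{itemize}
\item For $\alpha\neq\beta$, the product $\Sigma_\alpha\Sigma_\beta$ lies in the sector $w=s_\alpha s_\beta$, which has $\ell=2$. It contains only $\mathfrak h_\perp$ oscillators, and its spectrum is discrete.
\item The product $\Sigma_\alpha\Sigma_\alpha$ is untwisted. By \eqref{norm}, the sum includes an integral $\int d^8p/(2\pi)^8$ over the momentum of $x_\alpha$. The coefficients are polynomials in $p$ times the ground-state coupling $\langle\sigma|e^{ip\cdot x}|\sigma\rangle=16^{-p^2/4}$ \cite{DFMS}.
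\end{itemize}
We claim that
\begin{equation}
\mathcal L_2\simeq-\pi\sum_{h\neq2}\frac{\epsilon^{2h-4}}{h-2}\,A_{h,h},
\label{L2}
\end{equation}
with no further finite terms. This amounts to defining the integral in \eqref{pair} by analytic continuation, a familiar way of treating string contact terms \cite{GS}.

The angular integral in \eqref{pair} sets $h=\bar h$. For $h\neq2$, the term in \eqref{L2} cancels the $\epsilon$ dependence of the radial integral. To check supersymmetry, write $Q\mathcal L_1=\partial\Phi$ with $\Phi=g^{-1}\sum\lambda_\alpha\phi_\alpha\widetilde V_\alpha$. Then
\begin{equation}
Q\big[\mathcal L_1(z)\mathcal L_1(0)\big]\simeq\partial_z\big[\Phi(z)\mathcal L_1(0)-\mathcal L_1(z)\Phi(0)\big]\equiv\partial_z\sum_{h,\bar h}z^{h-2}\bar z^{\bar h-3}B_{h,\bar h},
\label{descent}
\end{equation}
so that $QA_{h,\bar h}\simeq(h-2)B_{h,\bar h}$. The variation of the integral in \eqref{pair} is the boundary term $-\pi\sum_h\epsilon^{2h-4}B_{h,h}$. For $h\ne2$ it is canceled by $-Q\mathcal L_2$. The same holds for $\widetilde Q$.

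At $h=2$, the operator $A_{2,2}$ could produce a logarithm, and $B_{2,2}$ could produce a finite violation of supersymmetry. Both $\widetilde Q\mathcal L_1$ and $\widetilde Q\Phi$ are $\bar\partial$-derivatives. As in \eqref{descent}, $\widetilde Q$ therefore maps each of the two bracketed products to a $\bar z$-derivative, which has no $\bar z^{-1}$ term. Thus
\begin{equation*}
\widetilde QA_{2,2}\simeq0,\qquad\widetilde QB_{2,2}\simeq0 .
\end{equation*}
But $\widetilde I_2=0$, by (ii) in the twisted sectors and by (i) in the untwisted sector at $p\neq0$. In these cases
\begin{equation}
A_{2,2}\simeq0,\qquad B_{2,2}\simeq0,
\label{nolog}
\end{equation}
and likewise with left and right exchanged.

In the twisted sectors, then, no term of dimension four is needed. In the untwisted sector, \eqref{nolog} removes the apparent poles of \eqref{L2} at $p\neq0$. The only remaining pole is $1/(h-2)=4/p^2$ at oscillator level two, and this is integrable in eight dimensions. At large $p$ the integrands are damped by $(\epsilon/4)^{p^2/2}$, with $\epsilon$ small in units of the normal-ordering length. The untwisted coefficient functions are thus Fourier transforms of integrable functions. They are bounded and vanish as $x_\alpha\to\infty$, so (A2) holds. This establishes \eqref{L2}. There are no sources for $2<n<3$, so
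\begin{equation}
\mathcal L=\mathcal L_1+\mathcal L_2+O(g^{-3}),
\end{equation}
up to logarithms in the remainder.

\subsection{Large impact parameter limit}

Up to total derivatives, the untwisted part of \eqref{L2} is smooth in $p$ apart from the pole at level two. Only this pole gives a power-law tail. Pairs of twist fields at finite separation, $|z|>\epsilon$, give Gaussians in $p$ and do not contribute to the tail.

To find the leading power we set $p=0$ in the numerator. The chiral three-point functions are then $\mathrm{Spin}(8)$ invariant. The only singlets at level two are the stress tensors of the bosons and of the fermions, and each appears in $V_\alpha V_\alpha$ with coefficient $2h/c$. For the bosons $(h,c)=(1,8)$, and for the fermions $(h,c)=(\frac12,4)$. Both coefficients equal $\frac14$. With $T_\alpha=-\partial x_\alpha\cdot\partial x_\alpha+\text{fermions}$, we obtain
\begin{equation}
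\mathcal L_2\supset-\frac{\pi\lambda_\alpha^2}{g^2}\int\frac{d^8p}{(2\pi)^8}\,\frac4{p^2}\Big[\frac{T_\alpha\widetilde T_\alpha}{16}+O(p)\Big]e^{ip\cdot x_\alpha}.
\end{equation}
The Fourier transform of $1/p^2$ is $1/(2\pi^4|x|^6)$, so at large separation
\begin{equation}
\mathcal L_2\to-\sum_{\alpha>0}\frac{\lambda_\alpha^2}{8\pi^3g^2}\,\frac{T_\alpha\widetilde T_\alpha}{|x_\alpha|^6}.
\end{equation}
On the background of section \ref{oneloop}, $T_\alpha\widetilde T_\alpha=\dot x_\alpha^4/16$. Using $d^2z=2d\tau d\sigma$, we find
\begin{equation}
-\Delta S\to\sum_{\alpha>0}\frac{\lambda_\alpha^2}{64\pi^3g^2}\int d\tau d\sigma\,\frac{\dot x_\alpha^4}{|x_\alpha|^6}.
\label{IR}
\end{equation}

\subsection{Coefficients of DVV}

Comparing \eqref{IR} with \eqref{UV} gives, for any gauge group,
\begin{equation}
\lambda_\alpha^2=\frac{64\pi^3}{|\alpha|^2}.
\label{lambdaG}
\end{equation}
For $U(N)$ this is $32\pi^3$, in agreement with \cite{Bajaj}. The algebras $\mathfrak{so}(2r+1)$ and $\mathfrak{sp}(r)$ have the same Weyl group, but \eqref{lambdaG} distinguishes their flows. The ratio of $\lambda^2$ for a sign change to $\lambda^2$ for a transposition is $2$ in the first case and $\frac12$ in the second.

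Comparing \eqref{IR} with \eqref{UVflux} gives, for $U(N)$ with flux $k$ and $\gcd(N,k)>1$,
\begin{equation}
\lambda^2=32\pi^3\left(\frac N{\gcd(N,k)}\right)^3 .
\label{lambdaflux}
\end{equation}
For $\gcd(N,k)=1$ there is no twisted sector.

Type-IIB duality provides a check of \eqref{lambdaflux}. For D1-branes, $g^2=g_B/(2\pi l_B^2)$, the tension is $\mathcal T=1/(2\pi g_Bl_B^2)$, and $G_{10}=8\pi^6g_B^2l_B^8$. The zero-flux result can then be written as $\lambda^2/g^2=64\pi\,G_{10}\mathcal T^3$. By $SL(2,\mathbb Z)$, the same formula should hold for a stack of identical bound states. In the decoupling limit a bound state containing $q$ D1-branes has tension $q\mathcal T$, which reproduces the factor $q^3$.

Finally we consider the signs. For each conjugacy class of reflections there is a homomorphism $\chi:W\to\{\pm1\}$ that equals $-1$ on this class and $+1$ on all other reflections. It exists because the product of two simple reflections has odd order only if they are conjugate. Multiplying every operator in the sector $w$ by $\chi(w)$ preserves all correlators of the fixed point, and reverses the corresponding $\lambda_\alpha$. The two signs therefore describe the same theory, and \eqref{lambdaG} and \eqref{lambdaflux} are the complete input to section \ref{nonrenorm}.

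\section{Discussion}

Under (A1) and (A2), a one-loop determinant fixes the IR action of two-dimensional maximal SYM at all orders below $1/g^6$. For $U(N)$ it fixes the sector $w$ at all orders below $1/g^{6+\ell(w)}$. The reason is that the orbifold has no admissible supersymmetric operator in this range other than the DVV operator. We solved the resulting recursion explicitly at second order. At higher orders we have shown that the solution is unique, but we have not written it in closed form.

The first data that the argument does not fix are the function $f$ in $Q^8\widetilde Q^8f(x)$ and the coefficient of the dimension-nine twist field. The behavior of $f$ at large $x$ is accessible in perturbation theory. Its behavior near the orbifold locus appears to require a strong-coupling calculation.

All of our statements are at finite $N$. They show that the contact terms of \cite{DM} introduce no new parameters. They do not by themselves control the large-$N$ limit, since $f$ may couple arbitrarily many eigenvalues. It would be interesting to bound these terms. It would also be interesting to know whether the absence of four-body terms at six derivatives extends to matrix quantum mechanics, where our method does not apply and where \cite{SS} expected renormalization for $N>3$.

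\appendix

\section{Derivation of the chiral classification}\label{chiral}

Let $M$ be as in (i) or (ii), and set $K=M/L_{-1}M$. In both cases $M$ is unitary, has finite-dimensional weight spaces, and has $h_0>0$. Hence $L_{-1}$ is injective. For $u\in\mathbb C^8$ define $D=u_{\dot a}Q^{\dot a}$. By \eqref{algebra},
\begin{equation}
D^2=u^2L_{-1},\qquad u^2=u_{\dot a}u_{\dot a}.
\end{equation}
Thus $D$ is a differential on $K$ for every $u$. It is a differential on $M$ when $u$ lies on the smooth quadric $Y=\{u^2=0\}\subset\mathbb P^7$.

We use two standard facts about line bundles (see \cite{Hartshorne}, section III.5).
\begin{itemize}
\item $H^a(\mathbb P^7,\mathscr O(j))$ is nonzero only for $a=0$, $j\ge0$ and for $a=7$, $j\le-8$.
\item $H^a(Y,\mathscr O(j))$ is nonzero only for $a=0$, $j\ge0$ and for $a=6$, $j\le-6$. The groups $H^0(Y,\mathscr O)$ and $H^6(Y,\mathscr O(-6))$ are one-dimensional.
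\end{itemize}
The second follows from the first and the sequence $0\to\mathscr O(j-2)\to\mathscr O(j)\to\mathscr O_Y(j)\to0$.

\subsection{Invariants as hypercohomology}

Fix $h<h_0+4$. Following \cite{BGG}, form the complex of vector bundles on $\mathbb P^7$
\begin{equation}
C^j=K_{h+j/2}\otimes\mathscr O(j),\qquad D:C^j\to C^{j+1}.
\end{equation}
For $j\le-8$ we have $C^j=0$, because $h+j/2<h_0$. For $-7\le j\le-1$ the bundle $C^j$ has no cohomology, and for $j\ge0$ it has only $H^0$. The hypercohomology of $C$ is therefore computed by global sections, and
\begin{equation}
\mathbb H^0(C)=\ker\big(Q:K_h\to K_{h+1/2}\otimes\mathbb C^8\big)=I_h .
\label{hyper}
\end{equation}
We now compute the same group from the cohomology sheaves of $C$.

\subsection{Away from the quadric}

Suppose that $\psi\in M$, which may depend on $u$, represents a closed element of $K$. Then $D\psi=L_{-1}\psi'$ for some $\psi'$. Applying $D$ and canceling $L_{-1}$ gives
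\begin{equation}
u^2\psi=D\psi'.
\label{kill}
\end{equation}
The cohomology sheaves of $C$ are thus annihilated by $u^2$. In particular, they vanish away from $Y$.

\subsection{On the quadric}

$\mathrm{Spin}(8)$ acts transitively on $Y$. We may therefore take $D$ to have $\mathrm{Spin}(8)$ weight $\mu=\frac12(e_1+e_2+e_3+e_4)$, where $\pm e_I$ are the weights of $8_v$. Then
\begin{equation}
u\cdot G\propto\sum_{I=1}^4(\vartheta^I,\partial Z^I),
\end{equation}
where the complex bosons $Z^I$ have weights $e_I$ and the complex fermions $\vartheta^I$ have weights $\mu-e_I$. This is the current $G^+$ of the free-field $\mathcal N=2$ algebra.

Spectral flow identifies the cohomology of $D=G^+_{-1/2}$ on $M$ with the zero-energy states of the Ramond sector \cite{LVW}. In that sector the fermions and bosons have the same moding, so their zero-point energies cancel. The energy is $p^2/4$ plus the oscillator level.

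In case (i) there are no zero-energy states. Then $D$ is exact on $M$, and hence on $K$ by the long exact sequence of
\begin{equation}
0\to M\xrightarrow{L_{-1}}M\to K\to0 .
\label{ses}
\end{equation}
So $C$ is exact on every fiber, and \eqref{hyper} gives $I_h=0$. This proves (i).

In case (ii) the Ramond sector has no zero modes. Its ground state is unique, and therefore neutral. Flowing back with $c=12\ell$ gives a single chiral primary, of conformal weight $c/12=\ell$. The flow adds half a unit of each fermion number for each of the $\ell$ multiplets, so the $\mathrm{Spin}(8)$ weight of this state is
\begin{equation}
\frac\ell2\sum_{I=1}^4(\mu-e_I)=\ell\mu .
\end{equation}
As $u$ varies, the spaces $H(M,D)$ form a homogeneous line bundle on $Y$. Such a bundle is determined by the weight of one fiber. The tautological bundle $\mathscr O(-1)$ is spanned by $D$ itself and has weight $\mu$. Hence
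\begin{equation}
H(M,D)\cong\mathscr O_Y(-\ell).
\end{equation}

The operator $L_{-1}$ acts as zero on $H(M,D)$, since this space has a single conformal weight. By \eqref{ses}, $H(K,D)$ then consists of two lines, at conformal weights $\ell$ and $\ell+\frac12$. The connecting map $\psi\mapsto L_{-1}^{-1}D\psi$ identifies the second line with $H(M,D)$. This map is linear in $u$, so
\begin{equation}
H(K,D)_{\ell+1/2}\cong\mathscr O_Y(1-\ell).
\label{line}
\end{equation}

\subsection{Result}

If $2h$ is not an integer, the weights $\ell$ and $\ell+\frac12$ do not occur in $C$. Then $C$ is exact and $I_h=0$.

Otherwise, work in the local ring of a point of $Y$ and split off from $C$ the summands on which $D$ is invertible. The ranks of what remains are the dimensions of the fiber cohomology. We are left with a two-term complex $\mathscr O\xrightarrow{F}\mathscr O$ at weights $\ell$ and $\ell+\frac12$, where $F$ vanishes at the chosen point. By \eqref{kill}, $F$ divides $u^2$. Since $Y$ is smooth, $F$ equals $u^2$ up to a unit.

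The complex therefore has exactly one cohomology sheaf, the cokernel of $F$, which is a line bundle on $Y$. It sits in degree $j_*=2\ell+1-2h$. By \eqref{line}, and including the twist in $C^{j_*}$, it equals $\mathscr O_Y(1-\ell+j_*)$. Equation \eqref{hyper} becomes
\begin{equation}
I_h\cong H^{\,2h-2\ell-1}\big(Y,\mathscr O(\ell+2-2h)\big).
\end{equation}
Only degrees zero and six can contribute.
\begin{itemize}
\item Degree zero means $h=\ell+\frac12$ and gives $H^0(Y,\mathscr O(1-\ell))$. This is one-dimensional for $\ell=1$ and zero for $\ell\ge2$.
\item Degree six means $h=\ell+\frac72$ and gives $H^6(Y,\mathscr O(-\ell-5))$. For $\ell=1$ this is one-dimensional, and $h=\frac92$ lies below $h_0+4=5$.
\end{itemize}
This proves (ii).

\section{Two checks on the operator product}\label{checks}

We deduced \eqref{nolog} from the classification. Here we verify two instances of it directly.

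\subsection{Untwisted sector}

The operator $e^{ip\cdot x}$ has $h=2$ at $p^2=8$, so its coefficient in $\Sigma\Sigma$ must vanish there. The twisted oscillators obey $[a^i_r,a^j_s]=r\delta^{ij}\delta_{r+s,0}$ and $[a^i_r,e^{ip\cdot x}(1)]=\frac{p^i}{\sqrt2}e^{ip\cdot x}(1)$. With $|\tau^i\rangle=\sqrt2\,a^i_{-1/2}|\sigma\rangle$, this gives
\begin{equation}
\langle\tau^i|e^{ip\cdot x}(1)|\tau^j\rangle=(\delta^{ij}-p^ip^j)\,\langle\sigma|e^{ip\cdot x}(1)|\sigma\rangle .
\end{equation}
The spin fields contract this with $\delta^{ij}/8$. Including the right-movers,
\begin{equation}
\langle\Sigma|e^{ip\cdot x}(1)|\Sigma\rangle=\Big(1-\frac{p^2}8\Big)^2\,16^{-p^2/4},
\end{equation}
which has the required zero.

\subsection{Three-cycle sector}

The product $V_{(12)}V_{(23)}$ can be computed on the cover $z=t^3-3t_0^2t$. The two twist fields lift to the operator $\partial x^i\Sigma^i$ of a single multiplet, inserted at $t=\pm t_0$. The stress tensor appears in their product with coefficient $\frac14$, as in section \ref{orb}. They therefore create a state proportional to
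\begin{equation}
\big(1+\tfrac14(2t_0)^2L_{-2}+\cdots\big)|0\rangle .
\end{equation}
The modes of the three-cycle sector are defined with the coordinate $z^{1/3}=t-t_0^2/t+\cdots$. Changing to this coordinate acts on the state by $1-t_0^2L_{-2}+\cdots$, which cancels the term at level two. Level two on the cover corresponds to $h=\frac43+\frac23=2$. The weight-two operator is thus absent, as \eqref{nolog} requires.

\end{document}
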